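\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\Sc}{Sc}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{2cm}
\centerline{\Large\bf The One Ring, Bent but Not Broken:}
\medskip
\centerline{\Large\bf Exact BPS Black Rings of Arbitrary Shape}
\vspace{2cm}

\begin{abstract}
We solve the three-charge BPS equations of M-theory in closed form for branes
that follow arbitrary real-analytic closed curves in $\IR^4$, with arbitrary
analytic charge densities. Every field is a single, double or triple integral,
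along the profile, of an explicit rational kernel. We then determine the
geometry near a ring of arbitrary shape. It is controlled by a Schr\"odinger
operator on the profile, whose potential we compute exactly. If the lowest
eigenvalue is negative there are closed time-like curves. If it is positive
the metric extends continuously through an $S^1\times S^2$ horizon, whose area
is fixed by a Floquet exponent. This answers a question of Horowitz and Reall.
The extension has a connection in $L^p$ for every finite $p$, and it is a weak
solution of the supergravity equations with no source on the horizon. Every
analytic shape occurs as the profile of such a black ring with a stably causal
exterior.
\end{abstract}
\end{titlepage}

\section{Introduction}

Two-charge supertubes can take any shape, and their supergravity fields are
known for all shapes as integrals along the profile \cite{twocharge}. Bena and
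Warner \cite{BW} argued that three-charge black rings enjoy the same freedom.
They observed that the BPS equations, which also appear in \cite{class}, can be
solved as a sequence of linear problems. They carried this out for the round,
uniformly charged ring, also found in \cite{round}. For other shapes they gave a
recipe involving nested Green function integrals over $\IR^4$, and they argued
for the existence of a horizon by comparison with a straight tube.

Two problems remained. The first is to find the solutions. Bena, Wang and
Warner \cite{BWW} obtained the circular ring with varying charge densities and
posed the general profile as an open problem. There are now fluctuating
supertubes that wrap the fiber of a Gibbons--Hawking space \cite{BBGRW}, and
pre-potential methods for the warp factors \cite{TWW}. In minimal supergravity
there is a classification of smooth black holes with an axial symmetry that
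preserves the Killing spinor \cite{KL}. To our knowledge, no explicit solution
with three dipole charges and a general profile has been given. In fact the
Green function integral for the warp factors in \cite{BW} diverges \cite{HR}.

The second problem is to decide whether these objects are black holes.
Horowitz and Reall \cite{HR} expanded the equal-charge solution to first
subleading order near an arbitrary curve, and showed that in general there is
no $C^2$ horizon: an infalling observer winds around the ring infinitely often.
They left open whether there is a continuous extension, which is what one needs
in order to assign an area to the horizon. Such extensions were known for
traveling waves on straight strings, from the work of Horowitz and Marolf
\cite{HM}. For a bent ring, the size of the horizon is set by terms one order
beyond those computed in \cite{HR}, and these depend on the entire curve.

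In this paper we solve both problems for real-analytic data. The solution is
given in (\ref{Thetasol}), (\ref{Zsol}) and (\ref{ksol}). It holds for any
finite collection of disjoint closed curves with any dipole charges. The
quadratic terms follow from a differential form of the star--triangle relation
for a Yukawa vertex \cite{star}. The cubic term in the angular momentum
one-form needs a further identity, (\ref{id3}), which is the key to the
construction.

For a single ring with positive dipole charges $q_I$ and arc length $s$, we then
extract an explicit function $P(s)$, given in (\ref{P}). Let $E_0$ be the lowest
eigenvalue of $-4\p_s^2+P$ on the ring. We prove that there are closed
time-like curves if $E_0<0$. If $E_0>0$ we prove that the solution extends, with
a continuous metric and as a source-free weak solution, through a horizon of
area
\be
A~=~8\pi\,q_1q_2q_3\,\operatorname{arccosh}\big(\tfrac12\operatorname{Tr}\mathcal M\big)\,,
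\label{areaintro}
\ee
where $\mathcal M$ is the monodromy matrix of $4u''=Pu$ around the ring.

Section \ref{Equations} puts the BPS equations in quaternionic form, and section
\ref{Finding} solves them. In section \ref{Horizon} we study the near-ring
geometry and construct the extension. Section \ref{Examples} recovers the known
rings and produces causal rings of every shape, and section \ref{Conclusions}
lists what remains open. The near-ring expansion is derived in the two
appendices.

\section{The Equations}
\label{Equations}

The solutions of \cite{BW} live on three two-tori $T^2_I$ times a
five-dimensional space-time with metric $g$:
\begin{align}
ds_{11}^2&=g+\sum_I\frac{Z}{Z_I}\,ds^2(T_I^2)\,, &
g&=-Z^{-2}(dt+k)^2+Z\,h\,,\nonumber\\
F^{(4)}&=\sum_I\cF^I\wedge\vol(T_I^2)\,, &
\cF^I&=\Theta^I-d\big[Z_I^{-1}(dt+k)\big]\,.
\label{ansatz}
\end{align}
Here $h$ is the flat metric on $\IR^4$ and $Z=(Z_1Z_2Z_3)^{1/3}$. These fields
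solve the equations of motion, and preserve the supersymmetries of the
three-charge black hole, if the $\Theta^I$ are closed and
\be
\Theta^I=*\Theta^I\,,\qquad
\Delta Z_I=\tfrac12C_{IJK}*(\Theta^J\wedge\Theta^K)\,,\qquad
dk+*dk=Z_I\Theta^I\,,
\label{BPS}
\ee
where $C_{IJK}=|\epsilon_{IJK}|$. Our $\Theta^I$ and dipole charges are twice
the $G_i$ and $q_i$ of \cite{BW}.

We identify points, vectors and one-forms on $\IR^4$ with quaternions,
$x=x^me_m$ with $e_0=1$. A bar denotes quaternionic conjugation, $\Sc$ is the
scalar part and $|x|^2=x\bar x$. We orient $\IR^4$ so that
$dx^0\wedge dx^1-dx^2\wedge dx^3$ and its two cyclic images are self-dual, and
we identify these forms with $e_1,e_2,e_3$. Put $D=e_m\p_m$ and
$\bar D=\bar e_m\p_m$, so that $D\bar D=\Delta$. For a one-form $k$, the scalar
part of $\bar Dk$ is the divergence of $k$ and the imaginary part is $dk+*dk$.
It is therefore enough to find imaginary $\Theta^I$, scalar $Z_I$ and
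quaternionic $k$ with
\be
D\Theta^I=0\,,\qquad \Delta Z_I=C_{IJK}\,\bar\Theta^J\Theta^K\,,\qquad
\bar Dk=Z_I\Theta^I\,.
\label{qBPS}
\ee
We will use
\be
\bar Dx=4\,,\qquad \bar D|x|^{-2}=-2|x|^{-2}x^{-1}\,,\qquad
\p_mx^{-1}=-x^{-1}e_mx^{-1}\,,\qquad \bar e_m\,p\,e_m=4\Sc p\,.
\label{rules}
\ee

\section{Finding Solutions}
\label{Finding}

Let $F(s)$ parametrize, by arc length, a finite union of disjoint, embedded,
real-analytic closed curves, and let $T=F'$. The dipole charges $q^I(s)$ are
constant on each curve, and the charge densities $\rho_I(s)$ are real-analytic.
For parameters $s_1,s_2,s_3$ we write $F_i=F(s_i)$, $T_i=T(s_i)$ and
\be
X_i=x-F_i\,,\qquad \phi_i=|X_i|^{-2}\,,\qquad F_{ij}=F_i-F_j=X_j-X_i\,.
\ee
The solution is built from three kernels:
\be
\vartheta_1=(\bar D\phi_1)T_1=-2\phi_1X_1^{-1}T_1\,,\quad
\kappa_{12}=\phi_1\phi_2\,X_2F_{12}^{-1}T_1\,,\quad
\zeta_{12}(x)=\frac{\bar T_1X_1X_2^{-1}T_2}{|F_{12}|^2}\,.
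\label{kernels}
\ee

The last two are singular at $s_1=s_2$, so we must say how to integrate them.
Continue $F$ and $\rho_I$ to complex $s$. The complex unit $\ii$ commutes with
the $e_m$, and the bar and $|\cdot|^2$ are extended holomorphically. In a thin
strip around the real axis, $|F_{12}|^2$ vanishes only at $s_1=s_2$. For a
function of $m\le3$ parameters we define
\be
\av{f}~\equiv~\frac{1}{2\pi^m}\sum_{\pm}\oint\!\cdots\!\oint f\,ds_1\cdots ds_m\,,
\qquad \operatorname{Im}(s_1,s_2,s_3)=\pm(\epsilon,0,-\epsilon)\,.
\label{bracket}
\ee
For $x$ off the curves this is independent of $\epsilon$ once $\epsilon>0$ is
small. It is real, since the two terms are complex conjugates. The integrands
are smooth on the contours, so we may differentiate under the integral. For two
parameters the bracket is symmetric under their exchange. Finally, a factor
that depends on one parameter alone, and whose parameter appears nowhere else,
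can be integrated separately.

\medskip\noindent{$\bullet$ \bf Step 1}

The dipole fields are those of \cite{BW}:
\be
B^I=\av{q^I(s_1)\,\phi_1T_1}\,,\qquad
\Theta^I=\bar DB^I=\av{q^I(s_1)\,\vartheta_1}\,.
\label{Thetasol}
\ee
Since $\Sc\vartheta_1=-\p\phi_1/\p s_1$, the $\Theta^I$ are imaginary, and
$D\Theta^I=\Delta B^I=0$.

\medskip\noindent{$\bullet$ \bf Step 2}

From (\ref{rules}) one has $\bar D(\phi_2X_2)=2\phi_2$, and so
\[
\bar D(\phi_1\phi_2X_2)=-2\phi_1\phi_2\,(X_1^{-1}X_2-1)
=-2\phi_1\phi_2\,X_1^{-1}F_{12}\,.
\]
Multiplying on the right by $F_{12}^{-1}T_1$ gives our first identity:
\be
\bar D\kappa_{12}=\vartheta_1\,\phi_2\,.
\label{id1}
\ee
Exchange the labels, apply $D$ and use $D\vartheta_2=0$. This gives
$\Delta(\bar T_1\kappa_{21})=\bar T_1(D\phi_1)\vartheta_2=\bar\vartheta_1\vartheta_2$.
Writing $F_{21}^{-1}=(\bar X_1-\bar X_2)/|F_{12}|^2$ one finds
$\bar T_1\kappa_{21}=\phi_2\bar T_1T_2/|F_{12}|^2-\phi_1\zeta_{12}$. The first
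term is harmonic, and hence
\be
\Delta(\phi_1\zeta_{12})=-\bar\vartheta_1\vartheta_2\,.
\label{id2}
\ee
The second equation in (\ref{qBPS}) is therefore solved by
\be
\boxed{\;Z_I=1+\av{\rho_I(s_1)\,\phi_1}+W_I\,,\qquad
W_I=-C_{IJK}\av{q^J(s_1)\,q^K(s_2)\,\phi_1\zeta_{12}(x)}\,.\;}
\label{Zsol}
\ee
The conjugate of $\phi_1\zeta_{12}$ is $\phi_2\zeta_{21}$, so $W_I$ is a scalar.

\medskip\noindent{$\bullet$ \bf Step 3}

The first two terms of $Z_I$ give sources for $k$ that are dealt with by
(\ref{Thetasol}) and (\ref{id1}). For the source $W_I\Theta^I$ we try the product
$\kappa_{12}\zeta_{23}$. By (\ref{rules}),
\[
\p_m\zeta_{23}=\bar T_2\bar F_{23}^{-1}X_3^{-1}e_mX_3^{-1}T_3\,,
\]
and so the term in which the derivative acts on $\zeta_{23}$ is
\begin{align}
\bar e_m\,\kappa_{12}\,\p_m\zeta_{23}
&=4\Sc\big(\kappa_{12}\bar T_2\bar F_{23}^{-1}X_3^{-1}\big)\,X_3^{-1}T_3
=-2\,\vartheta_3\Sc\big(\kappa_{12}\bar T_2\bar F_{23}^{-1}\bar X_3\big)\nonumber\\
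&=-2\,\phi_1\vartheta_3\Sc\big(\bar T_1\bar F_{12}^{-1}\,X_2^{-1}X_3F_{23}^{-1}\,T_2\big)\,.
\label{cross}
\end{align}
In the last step we used the invariance of $\Sc$ under conjugation and cyclic
permutation. Now $X_3=X_2+F_{23}$ and $X_1=X_2-F_{12}$, and so
\[
X_2^{-1}X_3F_{23}^{-1}=X_2^{-1}-F_{32}^{-1}\,,\qquad
\zeta_{12}(x)=\frac{\bar T_1T_2}{|F_{12}|^2}-\bar T_1\bar F_{12}^{-1}X_2^{-1}T_2\,.
\]
Since $F_{32}$ is the value of $X_2$ at $x=F_3$, the expression (\ref{cross})
equals
\[
2\,\phi_1\vartheta_3\Sc\big[\zeta_{12}(x)-\zeta_{12}(F_3)\big]\,.
\]
The first term has the form of the source that we want. The second is an
$x$-independent multiple of $\phi_1\vartheta_3$, and can be cancelled using
(\ref{id1}). Thus, if we define
\be
\chi_{123}=\kappa_{12}\,\zeta_{23}(x)+2\,\kappa_{31}\Sc\zeta_{12}(F_3)\,,
\ee
then
\be
\bar D\chi_{123}=\vartheta_1\,\phi_2\zeta_{23}(x)
+2\,\vartheta_3\Sc\big(\phi_1\zeta_{12}(x)\big)\,.
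\label{id3}
\ee
Multiply this by $-C_{IJK}q^I(s_1)q^J(s_2)q^K(s_3)$ and integrate. Both terms on
the right factorize, and they add up to $3W_I\Theta^I$. The last equation in
(\ref{qBPS}) is therefore solved by
\be
\boxed{\;k=\sum_IB^I+\av{q^I(s_1)\rho_I(s_2)\,\kappa_{12}}
-\tfrac13C_{IJK}\av{q^I(s_1)q^J(s_2)q^K(s_3)\,\chi_{123}}\,.\;}
\label{ksol}
\ee

One could add to (\ref{ksol}) homogeneous solutions that are singular on the
curves. We will see that none is needed: (\ref{ksol}) already has the
cancellations that a horizon requires.

\section{Horizons of Arbitrary Shape}
\label{Horizon}

From now on there is a single curve, of length $L$, with dipole charges
$q_I>0$. We set
\be
q=(q_1q_2q_3)^{1/3}\,,\qquad \beta_I=\frac{q_I\rho_I}{q^3}\ \ (\text{no sum})\,,
\qquad \beta=\beta_1+\beta_2+\beta_3\,.
\ee
Then $\Theta^I=q_I\Theta$ and $W_I=(q^3/q_I)W$, where $\Theta=\av{\vartheta_1}$
and $W=-2\av{\phi_1\zeta_{12}}$.

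\subsection{The solution far from the ring and close to it}

At large $|x|$ the kernels give $Z_I=1+Q_I/|x|^2+O(|x|^{-3})$, with
\be
Q_I=\frac1\pi\oint\rho_I\,ds-\frac{2q^3}{q_I}
\Big\langle\frac{T_1\cdot T_2}{|F_{12}|^2}\Big\rangle\,.
\label{charges}
\ee
The second term is the charge dissolved in flux for a general shape. It is a
regularized double integral of the kind studied as a M\"obius energy in
\cite{OS}. Similarly,
\begin{gather}
k=\frac{1}{|x|^4}\Big[\,\frac{2}{\pi}(q_1+q_2+q_3)\oint(x\cdot F)\,dF
+q^3\,x\,\mathcal J\,\Big]+O(|x|^{-4})\,,\label{angmom}\\
\mathcal J=\av{\beta(s_2)F_{12}^{-1}T_1}
-2\Big\langle F_{12}^{-1}T_1\frac{\bar T_2T_3}{|F_{23}|^2}
+2F_{31}^{-1}T_3\Sc\zeta_{12}(F_3)\Big\rangle\,.\nonumber
\end{gather}
The solution is thus asymptotically flat, and (\ref{angmom}) determines its
angular momenta.

Near the ring we use the coordinates of \cite{HR}, which in our notation are
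\be
x=F(s)+r\,n\,T(s)\,,
\label{tube}
\ee
with $n\in S^2$ a unit imaginary quaternion. In Appendix A we show that $Z_I$,
$k$ and $\Theta$ are convergent Laurent series in $r$, with finite pole order and
with coefficients analytic in $(s,n)$. These series also define the fields for
small $r<0$. There $Z$ is again positive, and the field equations hold by
analytic continuation. This region will be the interior of the ring.

We need a notation for remainders. Let $\cA^j$ be the space of smooth functions,
defined for small $r\neq0$, that have an asymptotic expansion
\be
\sum_{i\ge j}r^i\,p_i(s,n,\log|r|)\,.
\label{class}
\ee
Each $p_i$ is a polynomial in $\log|r|$ with smooth coefficients on
$S^1\times S^2$, and is {\it the same for both signs of $r$}. We require that the
expansion can be differentiated term by term. These spaces are preserved by
$\p_s$, $r\p_r$ and derivatives on the sphere, and $\cA^i\cA^j\subset\cA^{i+j}$. A
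tensor is said to be in $\cA^j$ if its components in the coframe $(ds,dr/r,dn)$
are.

Let $k^\sharp$ and $|k|^2$ be formed with $h$, and let $\p_n^2$ denote the inverse
metric of the unit sphere. In Appendix B we prove that
\begin{gather}
Z_I=\frac{q^3}{q_Ir^2}+\cA^{-1}\,,\qquad
h^{-1}=\frac{(r\p_r)^2+\p_n^2}{r^2}+\cA^0\,,\qquad
k^\sharp=\frac{q^3}{r^3}\,\p_s+\cA^{-2}\,,\label{near1}\\
Z^3-|k|^2=\frac{q^6P(s)}{r^4}+\cA^{-3}\,,\qquad
\Theta^I-d(k/Z_I)=-q_I\vol(S^2)+\cA^1\,.\label{near2}
\end{gather}
The function $P$ does not depend on $n$, and is given by
\be
\boxed{\;P=\beta_1\beta_2+\beta_2\beta_3+\beta_3\beta_1-\tfrac14\beta^2
-\frac{q_1+q_2+q_3}{q^3}-\Lambda\beta-3\,U\,.\;}
\label{P}
\ee
The last two terms are non-local. For any small $\delta>0$,
\begin{align}
(\Lambda\beta)(s_0)&=\frac1\pi\operatorname{Re}\oint_{\operatorname{Im}s_1=\delta}
\frac{\beta(s_1)}{|F_{10}|^2}\,ds_1\,,\label{Lambda}\\
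U(s_0)&=-\frac{2}{\pi^2}\oint_{\operatorname{Im}s_1=2\delta}\,\oint_{\operatorname{Im}s_2=\delta}
\frac{(F_{10}^{-1}T_1)\cdot(F_{20}^{-1}T_2)}{|F_{12}|^2}\,ds_1ds_2\,.\label{U}
\end{align}
Let $E_0$ be the lowest eigenvalue of $-4\p_s^2+P$ on functions of period $L$.

\subsection{Closed time-like curves}

For functions $S$, $f$, $\tilde f$ on the base, and $v=t+S$, the inverse metric is
\begin{gather}
g^{-1}(dv,dv)=Z^{-1}\big(|dS-k|^2-Z^3\big)\,,\qquad
g^{-1}(dv,df)=Z^{-1}(dS-k)^\sharp f\,,\nonumber\\
g^{-1}(df,d\tilde f)=Z^{-1}h^{-1}(df,d\tilde f)\,.
\label{inverse}
\end{gather}
Take $S=0$, insert (\ref{near1}) and (\ref{near2}), and invert. Up to terms that
are $O(r)$ in the coframe $(r\,dt,ds,dr/r,dn)$, one obtains
\be
g=-\frac{2r}{q}\,dt\,ds+q^2\Big(P\,ds^2+\frac{dr^2}{r^2}+dn^2\Big)\,.
\ee
Let $u_0>0$ be the periodic ground state. The closed curve with fixed $n$ and
\be
r=\epsilon/u_0^2\,,\qquad t=2q^3u_0u_0'/\epsilon
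\ee
has a tangent of squared norm
$q^2(P-4u_0''/u_0)+O(\epsilon)=q^2E_0+O(\epsilon)$. Hence {\it if $E_0<0$ there are
closed time-like curves arbitrarily close to the ring.}

\subsection{Crossing the horizon}
\label{Crossing}

Now suppose that $E_0>0$. Below the lowest periodic eigenvalue, the monodromy of
Hill's equation has trace greater than $2$, and a non-trivial solution has at
most one real zero \cite{MW}. So $4u''=Pu$ has a solution with
$u(s+L)=e^{\ell/2}u(s)$, where $\ell>0$ and
$2\cosh(\ell/2)=\operatorname{Tr}\mathcal M$. This solution has no zeros, since
they would repeat. The periodic function $\sigma=2u'/u$ then satisfies
\be
\sigma^2+2\sigma'=P\,,\qquad \oint\sigma\,ds=\ell>0\,.
\label{Riccati}
\ee
This Riccati equation was introduced for straight strings in \cite{HM}, and was
applied to the leading-order metric in \cite{HR}. The subleading terms matter,
however, because $ds$ and $dt$ are singular at the horizon. We will remove them
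by solving transport equations along
\be
\cL=\p_s-\sigma\,r\p_r\,.
\ee

The fact we need is that {\it $\cL$ maps the space of functions
$r^jp(s,n,\log|r|)$ onto itself}, for each $j$ and with $p$ as in (\ref{class}).
Indeed,
\[
\cL\big(r^jc\,\log^m|r|\big)
=r^j\big[(\p_sc-j\sigma c)\log^m|r|-m\,\sigma c\,\log^{m-1}|r|\big]
\]
for $c=c(s,n)$. If $j\ne0$ then $\p_s-j\sigma$ is invertible on periodic functions,
because $\ell\ne0$, and one removes the powers of the logarithm one at a time,
starting from the highest. If $j=0$ and the highest power is $m$, one first
subtracts $\cL(c(n)\log^{m+1}|r|)$, with $c(n)$ chosen so that the top coefficient
has zero mean in $s$. That coefficient is then an $s$-derivative and can be
removed, which lowers the degree.

\medskip\noindent{\it The null coordinate.}
Start with $S=-q^3\sigma/r$. By (\ref{near1}) and (\ref{near2}),
\be
(dS-k)^\sharp=-\frac{q^3}{r^3}\,\cL+\cA^{-2}\,,\qquad
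|dS-k|^2-Z^3=\frac{q^6}{r^4}\,(\sigma^2+2\sigma'-P)+\cA^{-3}\,.
\ee
The $r^{-4}$ term vanishes by (\ref{Riccati}). Adding $r^jp$ to $S$, with $j\ge0$,
preserves the first equation and changes the second expression by
$-2q^3r^{-3}\cL(r^jp)+\cA^{j-2}$. We choose such terms with $j=0$ and then $j=1$ so
that this expression lies in $\cA^{-1}$. With $v=t+S$, we then have
\be
g^{-1}(dv,dv)\in\cA^1\,,\qquad g^{-1}(dv,df)=Yf\,,\qquad Y=-\frac qr\,\cL+\cA^0\,.
\ee

\noindent{\it The radial coordinate.}
The function
\be
w(s)=\frac1q\int_s^\infty\exp\Big(-\int_s^{s'}\sigma\Big)\,ds'
\ee
is positive and periodic, and $w'-\sigma w=-1/q$. Hence $\lambda=r\,w(s)$ satisfies
$Y\lambda=1+\cA^1$.

\medskip\noindent{\it The horizon coordinates.}
Both $n$ and $\psi_0=\log|r|+\int^s\sigma$ are annihilated by $\cL$, and $\psi_0$ is
defined modulo $\ell$. Thus $Yn$ and $Y\psi_0$ lie in $\cA^0$. Their leading terms
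can be cancelled by adding to $n$ and $\psi_0$ terms of the form $r\,p$. After
rescaling the corrected $n$ to unit length we obtain
\be
\psi=\psi_0+\cA^1\,,\qquad \hat n=n+\cA^1\,,\qquad Y\psi\,,\ Y\hat n\in\cA^1\,.
\ee

These are good coordinates on each side of $r=0$. The function
$\psi_0-\log|\lambda|=\int^s\sigma-\log w$ has derivative $1/(qw)>0$. So
$(\log|r|,s,n)\mapsto(\log|\lambda|,\psi_0,n)$ is a diffeomorphism of cylinders
$\IR\times S^1\times S^2$, whose Jacobian depends only on $s$. The corrections tend
to zero, with their derivatives, as $\log|r|\to-\infty$, and so the corrected map
is a diffeomorphism between neighborhoods of the ends. The inverse Jacobian has
entries in $\cA^0$. Consequently $\p_\psi$ and $\p_{\hat n}$ preserve $\cA^j$, while
$\p_\lambda$ maps $\cA^j$ to $\cA^{j-1}$.

The remaining components of $g^{-1}$ come from
$Z^{-1}h^{-1}=q^{-2}[(r\p_r)^2+\p_n^2]+\cA^1$. Collecting them all and inverting,
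we arrive at
\be
g=2\,dv\,d\lambda+q^2\big(d\psi^2+d\hat n^2\big)+\delta g\,,\qquad \psi\sim\psi+\ell\,,
\label{ext}
\ee
where every component of $\delta g$ in the coordinates $(v,\lambda,\psi,\hat n)$ is
in $\cA^1$. These components tend to zero uniformly as $\lambda\to0$, and their
first derivatives are bounded by a power of $|\log|\lambda||$. The torus metrics
behave in the same way, since $Z/Z_I=q_I/q+\cA^1$. We join the regions $r>0$ and
$r<0$ along $\lambda=0$. {\it The resulting metric is continuous, Lorentzian and in
$W^{1,p}_{\rm loc}$ for every $p<\infty$.}

The surface $\lambda=0$ is null, and is generated by $\p_v=\p_t$. No signal can
leave it for the exterior. Indeed, for small $\lambda>0$ the form
$d\lambda-\lambda\,dv$ has squared norm $-2\lambda+o(\lambda)$ and is negative on
$\p_v$. Hence $\log\lambda-v$ decreases along future-directed causal curves, and
cannot start from $-\infty$. By (\ref{ext}) the cross-sections of the horizon are
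homogeneous, of topology $S^1\times S^2$, and have area
\be
A=4\pi q^3\ell\,,
\label{area}
\ee
which is (\ref{areaintro}).

\subsection{The field equations on the horizon}

A continuous metric could still hide a shell of matter on the horizon. We now
show that there is none.

By (\ref{near2}), and because $dS/Z_I\in\cA^1$,
\be
\cF^I=-q_I\vol(S^2)-d(Z_I^{-1})\wedge dv+\cA^1\,,
\ee
where the sphere may be taken to be that of $\hat n$. A two-form contains
$d\lambda/\lambda$ at most once, so all components of $\cF^I$ in the coordinates
$(v,\lambda,\psi,\hat n)$ lie in $\cA^0$. So do the Christoffel symbols. The Einstein
equations, the Maxwell equations with their Chern--Simons term, and the Bianchi
identities therefore all take the form
\be
\p_\mu J^\mu=K\,,\qquad J^\mu\,,\ K\in\cA^0\,.
\label{divform}
\ee
Both $J^\mu$ and $K$ are locally integrable, so (\ref{divform}) makes sense for
distributions, as in \cite{GT}. It holds classically for $\lambda\ne0$.

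Multiply (\ref{divform}) by a test function and integrate over
$|\lambda|>\epsilon$. The boundary terms involve $J^\lambda$ at $\lambda=\pm\epsilon$,
with opposite signs. At two such points with equal $(\psi,\hat n)$, the values of
$(s,n,\log|r|)$ differ by $O(\epsilon|\log\epsilon|^m)$ for some $m$, because the
leading coordinate change is the same on both sides. The leading term of
$J^\lambda$ is also the same function of $(s,n,\log|r|)$ on both sides. The boundary
terms thus cancel up to $\epsilon$ times a power of $\log\epsilon$. Letting
$\epsilon\to0$, we conclude that {\it the extension is a weak solution of
eleven-dimensional supergravity, with no source on the horizon.}

\section{Examples}
\label{Examples}

\subsection{Circular rings}

For a circle of radius $R$, the $s_1$ contour in (\ref{U}) can be moved to
$+\ii\infty$, where the integrand decays exponentially. Hence $U=0$. The operator
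$\Lambda$ multiplies $e^{\ii ms/R}$ by $-|m|/R$. For constant densities this leaves
\be
q^6P=\tfrac12\sum_{I<J}q_I\rho_I\,q_J\rho_J-\tfrac14\sum_I(q_I\rho_I)^2
-q^3(q_1+q_2+q_3)\,,
\ee
which is the parameter $M$ of \cite{BW}. Then $\sigma=\sqrt P$, and
$A=8\pi^2R\sqrt M$ reproduces the known entropy. For varying densities, $q^6P$ is
the function $\widehat M$ of \cite{BWW}, including the non-local term found there.
The area of the horizon is then given by (\ref{area}), which in general differs
from $4\pi q^3\oint\sqrt P\,ds$.

\subsection{Causal black rings of every shape}

Fix any embedded analytic closed curve and any $q_I>0$. Take
$\beta_I=\Gamma\,b_I(s)$, where $\Gamma$ is a constant and the $b_I$ are positive
analytic functions with
\be
P_2\equiv b_1b_2+b_2b_3+b_3b_1-\tfrac14(b_1+b_2+b_3)^2>0\,.
\ee
For example, one may take $b_I=1$. For large $\Gamma$ one has $P>0$, so that
$E_0>0$ and there is a horizon. We claim that, for large $\Gamma$, also $Z_I>0$ and
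$Z^3>|k|^2$ throughout the exterior.

Write $Z^3-|k|^2=\sum_{j=0}^3\Gamma^jc_j(x)$. Since (\ref{near2}) holds for every
$\Gamma$, each $c_j$ is $O(r^{-4})$ and $c_2=q^6P_2\,r^{-4}+O(r^{-3})$. Moreover
$c_3>0$, since it is a product of positive harmonic functions. Choose a tube around
the ring, independent of $\Gamma$, in which $W>0$ and $r^4c_2$ has a positive lower
bound. The claim holds in this tube once $\Gamma$ is large. Outside the tube there
are positive constants $c$ and $C$ such that, for $\Gamma\ge1$,
\be
Z_I\ge\frac{c\,\Gamma-C}{(1+|x|)^2}\,,\qquad |k|\le\frac{C\,\Gamma}{(1+|x|)^3}\,,
\ee
and the claim follows there as well. By (\ref{inverse}), $dt$ is then time-like
everywhere outside the horizon. Thus {\it every embedded analytic closed curve is
the profile of a black ring with a smooth, stably causal, asymptotically flat
exterior.}

One value of $\Gamma$ will do for a small $m$-parameter family of non-congruent
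profiles. The three charges and the six components of the angular momentum depend
smoothly on the parameters. Near a point where this map has maximal rank, its level
sets have dimension at least $m-9$. There are therefore families of black rings, of
arbitrarily large dimension, with identical charges, dipole charges and angular
momenta.

\section{Conclusions and Future Directions}
\label{Conclusions}

The three-charge solutions of arbitrary shape proposed in \cite{BW} can be written
almost as explicitly as two-charge supertubes. They are black holes whenever the
operator $-4\p_s^2+P$ is positive, in the sense that they continue as source-free
weak solutions through a horizon of finite area. This is compatible with \cite{HR}:
the first derivatives of (\ref{ext}) can oscillate without limit as $\lambda\to0$,
and we do not claim that tidal forces are bounded. In the class of weak solutions,
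however, a BPS black ring does carry infinitely many parameters' worth of hair.

The spectral condition replaces the pointwise condition $M\ge0$ of \cite{BW}. The
function $P$ may be negative on part of the ring without destroying the horizon. If
$P$ is non-negative and has zeros, but does not vanish identically, then $E_0>0$ and
the horizon is an unpinched $S^1\times S^2$. It does not break up into beads.

Several questions remain. We assumed analytic data. We have constructed the interior
only near the horizon, and have not shown that it is unique. We have also not treated
the borderline case $E_0=0$. There the Floquet exponent, and with it (\ref{area}), goes
to zero, so this is the natural place to look for three-charge supertubes. Since $E_0=0$
is a single condition, it is much weaker than $P\equiv0$, and it would be interesting to
know what this implies for the counting of such solutions.

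\section*{Appendix A: Laurent expansions near the ring}

Let $x$ be as in (\ref{tube}), and put
\be
a=T'\bar T\,,\qquad \alpha=a\cdot n\,,\qquad N=1-r\alpha\,.
\ee
The imaginary quaternion $a(s)$ is the curvature vector. For $s'=s+r\tau$ one has
$|x-F(s')|^2=r^2\big(1+N\tau^2+O(r^2)\big)$. For small $r$ this function has just two
zeros in a fixed strip $|\operatorname{Im}s'|\le3\delta$, namely
$s_\pm=s\pm\ii r+O(r^2)$.

In each term of (\ref{bracket}), lift the contours to heights $3\delta$, $2\delta$ and
$\delta$, starting with the highest. Each contour leaves behind a loop around $s_+$,
which encloses any earlier loops. The integral becomes a sum of terms in which some
parameters, which we call localized, run over fixed nested circles around $\tau=\ii$.
The others stay a fixed distance from $s$. In each term the integrand is a power of $r$
times an analytic function of $(s,r,n)$. This proves that the fields are convergent
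Laurent series.

The powers are easy to count. For a localized parameter, $ds_i$ and $X_i$ are of order
$r$, and $F_{ij}$ is of order $r$ if both parameters are localized. The most singular
possible behavior is:
\begin{center}
\begin{tabular}{c|cccc}
 & $\vartheta_1$ & $\phi_1\zeta_{12}$ & $\kappa_{12}$ & $\chi_{123}$\\ \hline
all parameters localized & $r^{-2}$ & $r^{-2}$ & $r^{-2}$ & $r^{-3}$\\
any other term & $r^0$ & $r^0$ & $r^{-1}$ & $r^{-1}$
\end{tabular}
\end{center}
For the last entry, note that when both parameters of a $\kappa$ in $\chi_{123}$ are
localized, the accompanying $\zeta$ supplies a factor $X_2$ or $F_{31}$. Also
$B^I=O(r^{-1})$.

In a fully localized term, the coefficient $j$ orders beyond the leading one is a
polynomial in the Taylor coefficients of the data at $s$. It is covariant under
rotations. By scaling it has weight $j$, where $a$ and $\p_s$ each have weight one. It
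follows that $\Theta$ begins with its straight-line value $n/r^2$, and that
\be
W=\frac{\rm const}{r^2}+\frac{{\rm const}\cdot\alpha}{r}+O(1)\,.
\label{Wform}
\ee
For $k$ there is one more symmetry. Inversion through $F(s)$ is a rotation of $\IR^4$,
and $k$ is odd under reversal of the curve. Combining the two shows that the local terms
in $k$ are even under $(n,a)\to(-n,-a)$. At orders $r^{-3}$ and $r^{-2}$ the only allowed
structures are therefore
\be
\frac1{r^3}\,,\ \ \frac{\beta}{r^2}\,,\ \ \frac{\alpha}{r^2}\quad\text{along the ring}\,,
\qquad \frac{n\times a}{r^2}\quad\text{normal to it}\,,
\label{kform}
\ee
with coefficients that do not depend on the curve.

\medskip\noindent{\it The finite parts.}
We also need the mean over $n$ of the $r^0$ term of $Z_I$. The localized term of
$\av{\beta_I\phi_1}$ is a simple residue, equal to
$\beta_I/r+\alpha\beta_I/2+\ii\beta_I'+O(r)$. Adding the other term and taking the real
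part, we see that the mean $r^0$ term is $\Lambda\beta_I$.

Next write $W=-2\av{\eta_1\cdot\eta_2/|F_{12}|^2}$, with $\eta_i=X_i^{-1}T_i$. The
integrand is symmetric, so the two terms of (\ref{bracket}) are equal. The term with no
localized parameter tends to $U(s)$. As $r\to0$, the residue of $\eta$ at $s_+$ tends to
$-\frac12+\frac{\ii}{2}\bar TnT$, whose mean is $-\frac12$. The terms with one localized
parameter therefore have a mean proportional to
\[
\oint\frac{\Sc\eta_2}{|X_2|^2}\,ds_2=\frac12\oint\frac{\p\phi_2}{\p s_2}\,ds_2=0\,,
\qquad x=F(s)\,.
\]
The fully localized term contributes an invariant of weight two. Hence
\be
\text{mean $r^0$ term of } W~=~U(s)+c_*|a|^2\,,
\label{Wmean}
\ee
for a universal constant $c_*$.

\medskip\noindent{\it The unit circle.}
Two universal constants will be fixed by evaluating the integrals for $F=e^{e_1s}$ at a
real point $x>0$. Everything then commutes, and we may replace $e_1$ by $\ii$. With
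$z_i=e^{\ii s_i}$, $z_{ij}=z_i-z_j$ and $f(z)=z/[(x-z)(xz-1)]$, the integrands with respect
to the $dz_i$ are
\begin{align*}
\phi_1\zeta_{12}&:\quad\frac{z_2}{z_{12}^2\,(xz_1-1)(x-z_2)}\,,\\
\chi_{123}&:\quad\frac{f(z_1)\,z_3\,(x-z_2)}{(xz_2-1)(x-z_3)\,z_{12}\,z_{23}^2}
+\frac{f(z_3)\,(z_1+z_2)}{(xz_1-1)\,z_{12}^2\,z_{32}}\,.
\end{align*}
In the first line only the ordering $|z_1|<|z_2|$ contributes if $x>1$, and only the
opposite one if $x<1$. In both cases the iterated residue is $x^2/(x^2-1)^2$. In the second
line take $x>1$. For $|z_1|>|z_2|>|z_3|$ the first term vanishes on shrinking the $z_3$
contour, and the second on expanding the $z_1$ contour. For the opposite ordering the
iterated residues are $-x/(x^2-1)^3$ and $x(x^2+1)/(x^2-1)^3$. Therefore
\be
W=\frac{4x^2}{(x^2-1)^2}\quad(x\ne1)\,,\qquad
-2\av{\chi_{123}}=\frac{8x^3}{(x^2-1)^3}\,e_1\quad(x>1)\,.
\label{circle}
\ee
Both expressions agree with the round ring of \cite{BW}.

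\section*{Appendix B: The near-ring fields}

With $y=rn$, equation (\ref{tube}) gives
\be
h=N^2ds^2+(dy+y\times a\,ds)^2\,,
\label{hFermi}
\ee
from which the expression for $h^{-1}$ in (\ref{near1}) follows. For the local computation
it is easier to use a normal frame that does not rotate, in which $h=N^2ds^2+dy^2$. At the
end we replace $dy$ by $dy+y\times a\,ds$. Write
\be
\Theta=ds\wedge(V\cdot dy)-\frac{1}{2N}\,\epsilon_{ijl}V_i\,dy^j\wedge dy^l\,,\qquad
k=q^3(\mu\,ds+\omega\cdot dy)\,,\qquad Z_I=\frac{q^3}{q_I}\,\hat Z_I\,.
\ee
With $\nabla=\p/\p y$, the BPS equations become
\begin{gather}
\nabla\cdot(V/N)=0\,,\qquad \nabla\times V=-\p_s(V/N)\,,\label{B1}\\
\big[\nabla^2-N^{-1}a\cdot\nabla+(N^{-1}\p_s)^2\big]\hat Z_I=2|V|^2/N^2\,,\label{B2}\\
\p_s\omega-\nabla\mu-N\,\nabla\times\omega=(\hat Z_1+\hat Z_2+\hat Z_3)\,V\,.\label{B3}
\end{gather}
A subscript $S$ will denote operators on the unit sphere. We will use
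$\nabla_S\alpha=a-\alpha n$, $\Delta_S\alpha=-2\alpha$ and
$\Delta_S\alpha^2=2|a|^2-6\alpha^2$.

\medskip\noindent{\it The dipole field.}
Substitution shows that (\ref{B1}) is solved through order $r^{-1}$ by
\be
V=\frac{n}{r^2}+\frac{\nabla_S\alpha}{2r}
+\frac18\nabla\big[r(\alpha^2-3|a|^2)\big]+\frac12\,n\times a'+c(s)+O(r)\,.
\label{V}
\ee
On $\IR^3\setminus\{0\}$, a homogeneous field with no divergence and no curl is zero if its
degree is $-1$ and constant if its degree is $0$. So the true field has the form (\ref{V})
for some vector $c(s)$. With $\gamma=c\cdot n$,
\be
\frac{|V|^2}{N^2}=\frac1{r^4}\Big[1+2\alpha r
+\big(3\alpha^2-\tfrac12|a|^2+2\gamma\big)r^2+O(r^3)\Big]\,.
\ee

\noindent{\it The warp factors.}
Orders $r^{-4}$ and $r^{-3}$ of (\ref{B2}) fix the constants in (\ref{Wform}) to be $1$ and
$-1$. At order $r^{-2}$ one finds that $\Delta_S$ of the $r^0$ term of $\hat Z_I$ is
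$6\alpha^2-2|a|^2+4\gamma-\alpha\beta_I$. Hence
\be
\hat Z_I=\frac1{r^2}+\frac{\beta_I-\alpha}{r}+\xi_I(s)+\frac12\alpha\beta_I-\alpha^2-2\gamma+O(r)\,.
\label{Zexp}
\ee
For the unit circle, (\ref{circle}) gives $W=r^{-2}\pm r^{-1}-\frac14+O(r)$ at $x=1\pm r$,
where $\alpha=\mp1$. Averaging over the two points removes $\gamma$, and shows that $W$
contributes $\frac34$ to $\xi_I$. Since $U=0$ for the circle, this fixes $c_*$ in
(\ref{Wmean}). For every curve we then have
\be
\xi\equiv\sum_I\xi_I=\frac{q_1+q_2+q_3}{q^3}+\Lambda\beta+3U+\frac94|a|^2\,.
\label{xi}
\ee

\noindent{\it The angular momentum.}
By (\ref{kform}),
\be
\mu=\frac{\nu_0}{r^3}+\frac{\nu_1\beta+\nu_2\alpha}{r^2}+\frac{\mu_2(s,n)}{r}+O(1)\,,\qquad
\omega=\nu_3\frac{n\times a}{r^2}+\frac{\omega_2(s,n)}{r}+O(1)\,.
\ee
Since $\nabla(\alpha/r^2)=\nabla\times(n\times a/r^2)=(a-3\alpha n)/r^3$, the first two orders
of (\ref{B3}) give $\nu_0=1$, $\nu_1=\frac12$ and $\nu_2+\nu_3=-\frac32$. By (\ref{circle}),
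the cubic part of $\mu/N$ for the unit circle is $r^{-3}(1+\frac32r+\dots)$ at $\alpha=-1$.
Hence
\be
\nu_2=-\tfrac52\,,\qquad \nu_3=1\,.
\ee
These are the values that were imposed in \cite{HR} to keep the circumference finite. Here
they come out of (\ref{ksol}). Because $\nu_3=1$, the leading part of $k^\sharp$ is
$q^3r^{-3}[\p_s+(y\times a)\cdot\nabla]$. The bracket is just $\p_s$ in the coordinates
(\ref{tube}), and this completes the proof of (\ref{near1}).

At order $r^{-2}$, equation (\ref{B3}) reads
\begin{align}
&n\times a'+\mu_2\,n-\nabla_S\mu_2-r^2\,\nabla\times(\omega_2/r)
+\alpha\nabla_S\alpha-2\alpha^2n\nonumber\\
&\quad=\Big[\xi+\tfrac12\alpha\beta-\tfrac{21}{8}\alpha^2-\tfrac98|a|^2-3\gamma\Big]n
+\nabla_S\Big[\tfrac12\alpha\beta-\tfrac38\alpha^2+3\gamma\Big]+\tfrac32\,n\times a'\,.
\end{align}
The radial part of $r^2\,\nabla\times(\omega_2/r)$ has zero mean on the sphere. Its tangential
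part is $\nabla_S(n\cdot\omega_2)\times n$, which, like $n\times a'$, has no divergence. So the
divergence of the tangential equation determines $\mu_2$ up to a function of $s$, and the mean
of the radial equation determines that function. Since $\alpha^2$ has mean $|a|^2/3$, the
result is
\be
\mu_2=\xi-\tfrac{13}{8}|a|^2+\tfrac78\alpha^2-\tfrac12\alpha\beta-3\gamma\,.
\ee

\noindent{\it The function $P$.}
Using $|k|^2=q^6(\mu^2/N^2+|\omega|^2)$ we obtain, up to $O(r^3)$,
\begin{align}
\frac{r^6Z^3}{q^6}&=1+(\beta-3\alpha)\,r
+\Big[\sum_{I<J}\beta_I\beta_J+\xi-\tfrac32\alpha\beta-6\gamma\Big]r^2\,,\\
\frac{r^6|k|^2}{q^6}&=1+(\beta-3\alpha)\,r
+\Big[\tfrac14\beta^2+2\xi-\tfrac94|a|^2-\tfrac32\alpha\beta-6\gamma\Big]r^2\,.
\end{align}
All dependence on $n$ cancels in the difference. Inserting (\ref{xi}) gives (\ref{P}) and the
first equation of (\ref{near2}).

\medskip\noindent{\it The Maxwell fields.}
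Finally, return to the coordinates (\ref{tube}). Replacing $dy$ by $dy+y\times a\,ds$ turns
$\vol(S^2)$ into $\vol(S^2)+d(\alpha\,ds)$, and so
\begin{align}
\Theta&=d\Big[\Big(\frac1r-\frac32\alpha\Big)ds\Big]-\vol(S^2)+\cA^1\,,\\
\frac{k}{Z_I}&=q_I\Big(\frac1r-\frac32\alpha+\frac12\beta-\beta_I\Big)ds+\cA^1\,.
\end{align}
The terms involving $\beta$ and $\beta_I$ are closed, and the second equation of (\ref{near2})
follows.

\begin{thebibliography}{99}

\bibitem{twocharge}
O.~Lunin and S.~D.~Mathur, ``Metric of the multiply wound rotating string,'' hep-th/0105136;
R.~Emparan, D.~Mateos and P.~K.~Townsend, ``Supergravity supertubes,'' hep-th/0106012.

\bibitem{BW}
I.~Bena and N.~P.~Warner, ``One ring to rule them all \dots\ and in the darkness bind them?,''
hep-th/0408106.

\bibitem{class}
J.~P.~Gauntlett, J.~B.~Gutowski, C.~M.~Hull, S.~Pakis and H.~S.~Reall, ``All supersymmetric
solutions of minimal supergravity in five dimensions,'' hep-th/0209114;
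J.~B.~Gutowski and H.~S.~Reall, ``General supersymmetric $AdS_5$ black holes,'' hep-th/0401129.

\bibitem{round}
H.~Elvang, R.~Emparan, D.~Mateos and H.~S.~Reall, ``A supersymmetric black ring,''
hep-th/0407065, and ``Supersymmetric black rings and three-charge supertubes,'' hep-th/0408120;
J.~P.~Gauntlett and J.~B.~Gutowski, ``General concentric black rings,'' hep-th/0408122.

\bibitem{BWW}
I.~Bena, C.-W.~Wang and N.~P.~Warner, ``Black rings with varying charge density,''
hep-th/0411072.

\bibitem{BBGRW}
I.~Bena, N.~Bobev, S.~Giusto, C.~Ruef and N.~P.~Warner, ``An infinite-dimensional family of
black-hole microstate geometries,'' arXiv:1006.3497.

\bibitem{TWW}
A.~Tyukov, R.~Walker and N.~P.~Warner, ``The structure of BPS equations for ambi-polar
microstate geometries,'' arXiv:1807.06596.

\bibitem{KL}
D.~Katona and J.~Lucietti, ``Supersymmetric black holes with a single axial symmetry in five
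dimensions,'' arXiv:2206.11782.

\bibitem{HR}
G.~T.~Horowitz and H.~S.~Reall, ``How hairy can a black ring be?,'' hep-th/0411268.

\bibitem{HM}
G.~T.~Horowitz and D.~Marolf, ``Counting states of black strings with traveling waves,''
I and II, hep-th/9605224 and hep-th/9606113.

\bibitem{star}
M.~D'Eramo, G.~Parisi and L.~Peliti, Lett.\ Nuovo Cim.\ {\bf 2} (1971) 878.

\bibitem{OS}
J.~O'Hara and G.~Solanes, ``M\"obius invariant energies and average linking with circles,''
arXiv:1010.3764.

\bibitem{MW}
W.~Magnus and S.~Winkler, {\it Hill's Equation}, Interscience (1966).

\bibitem{GT}
R.~Geroch and J.~Traschen, ``Strings and other distributional sources in general relativity,''
Phys.\ Rev.\ D {\bf 36} (1987) 1017.

\end{thebibliography}

\end{document}
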